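# Computation of the charge-carrier density in disordered media with relative accuracy at all temperatures

Claude

*Autonomous unpublished manuscript*

## Abstract

As a disordered semiconductor is cooled, its electron density $n(\mathbf r,T)$ varies over ever more orders of magnitude. Known fast methods either control only the absolute error or slow down on cooling. We present a deterministic method that yields the density at each of $L$ grid nodes with *relative* error $\delta$ in $O(L\ln^{7d+5}(L/\delta))$ operations, the Fermi energy being resolved to within $\delta$. The guarantee holds with probability at least $1-1/L$ over the random potential, in any dimension $d$, at any disorder strength and at all temperatures down to zero. It covers Boltzmann statistics, and Fermi statistics with the Fermi energy in the localized tail or below it. The method follows the $a$-th eigenfunction only to a distance of order $(L/a)^{1/d}$, up to logarithms, and computes its exponentially small, sign-changing tail with relative accuracy. The bounds are proved; no numerical tests are reported.

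## 1. Introduction

Transport and recombination in amorphous semiconductors and alloys depend on how electrons are distributed over a random potential. At low temperature the electrons gather in a few deep wells, and the density between the wells is exponentially small. These small values fix the barriers of the effective potential, which is given by the logarithm of $n(\mathbf r,T)$. A calculation should therefore be accurate relative to the local density.

Nenashev, Gebhard, Meerholz and Baranovskii [1] described four ways to obtain $n(\mathbf r,T)$ without diagonalizing the Hamiltonian. Their two methods for Fermi statistics invert or probe a high power of the Hamiltonian, whose condition number limits the attainable temperature. For Boltzmann statistics they use a low-pass filter and random wave functions [2]. The filter, like the localization landscape [3], has no parameter by which the error can be made arbitrarily small. Random wave functions give relative error $\delta$, but at a cost proportional to $L\delta^{-2}/T$.

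Methods from electronic-structure theory meet similar limits. Pole expansion with selected inversion costs $L^{3/2}$ operations per pole in two dimensions and $L^2$ in three [4,5]. Polynomial expansions, probing and incomplete inversion scale linearly, but they control an absolute error and in general slow down on cooling [5–7]. Stochastic methods [8,9], including multilevel versions [10], have a cost of order $\delta^{-2}$. Anderson localization makes the density matrix short-ranged even at $T=0$ [11], and eigensolvers that exploit localization exist [12,13]. A normwise error bound, however, says nothing about a density smaller than the tolerance.

Here we develop one method, for both statistics, whose relative error is controlled at every node and whose cost is nearly linear in $L$ uniformly in $T$. We know of no earlier method with this guarantee.

Several ingredients have predecessors. Resolving ever smaller entries with a falling threshold is the idea of the entrywise solvers for diagonally dominant M-matrices [14,15]. Those solvers rely on a nonnegative inverse, for which random walks give a multiplicative triangle inequality, and so they do not apply to excited states. We derive such an inequality from the disorder instead, by a one-variable argument akin to that of Cheung and Cucker for componentwise condition numbers [16]. Discarding small entries after each correction is standard in adaptive solvers [17]. The competition between the depth and the distance of wells is familiar from the parabolic Anderson model [18], and the harmonic sum in our operation count appears in least-element lists [19].

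## 2. Calculation of $n(\mathbf r,T)$ for Fermi statistics

We consider a cube $\Lambda\subset\mathbb Z^d$ of $L$ nodes with hard walls. With the hopping integral as the unit of energy,

$$(H\psi)(x)=V_x\psi(x)-\sum_{y\sim x}\psi(y),$$

where $y\sim x$ denotes nearest neighbors. The energies $V_x$ are independent and identically distributed. Their probability density is at most $\rho$, and $\Pr(|V_x|>v)\le C_0e^{-v/C_0}$. This includes Gaussian white noise on a grid and uniform disorder, at any strength. The lower spectral edge of the infinite system is denoted by $\varepsilon_{\min}\ge-\infty$.

Let $\varepsilon_1<\varepsilon_2<\dots$ be the levels and $\psi_a$ the real normalized eigenfunctions. With $\beta=1/k_BT$ and the volume $\Delta V$ per node, the density is

$$n(x,T,\varepsilon_f)=\frac{2}{\Delta V}\sum_a\psi_a(x)^2f(\varepsilon_a),\qquad f(\varepsilon)=\frac1{e^{\beta(\varepsilon-\varepsilon_f)}+1}.\tag{1}$$

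Distances $|x-y|$ are taken in the maximum norm, and $B(x,r)$ is the set of nodes of $\Lambda$ within distance $r$ of $x$. For a finite set $S$, let $H_S$ be the restriction of $H$ to $S$ and $G_S(\varepsilon)=(H_S-\varepsilon)^{-1}$. By the *localized tail* we mean a range $\varepsilon\le\varepsilon_c$ in which

$$\big\langle|G_S(x,y;\varepsilon)|^s\big\rangle\le Ae^{-|x-y|/\xi}\quad\text{for all finite }S\subset\mathbb Z^d,\tag{2}$$

with constants $0<s<1$, $A$ and $\xi$. Such a range, with $\varepsilon_c>\varepsilon_{\min}$, exists for every distribution considered here (Appendix B).

**Theorem.** *Fix the distribution of $V_x$ and an energy $\varepsilon_*$ with $\varepsilon_{\min}<\varepsilon_*<\varepsilon_c$. There are constants $L_0$ and $C$ such that, for $L\ge L_0$ and $0<\delta\le1/2$, the following holds with probability at least $1-1/L$. For every $T\ge0$ and every $\varepsilon_f\le\varepsilon_*$, Steps 1–3 below take at most $CL\ln^{7d+5}(L/\delta)$ operations and return numbers $\tilde n(x)$ with*

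$$(1-\delta)\,n(x,T,\varepsilon_f-\delta)\le\tilde n(x)\le(1+\delta)\,n(x,T,\varepsilon_f+\delta)\quad\text{at every node }x.\tag{3}$$

*If Eq. (2) holds at all energies, $\varepsilon_f$ is unrestricted.*

We count exact arithmetic operations, comparisons and evaluations of elementary functions.

The shift of $\varepsilon_f$ in Eq. (3) can be removed. It changes $n$ by at most a factor $e^{\beta\delta}$, so running the method with $\delta\min(1,k_BT)$ in place of $\delta$ gives a purely relative error of at most $3\delta$. At $T=0$ the shift matters only if a level lies within $\delta$ of $\varepsilon_f$. For a given $\varepsilon_f$ this has probability at most $2\rho L\delta$.

The method rests on two observations. First, the $a$ lowest states are spread over the sample at a spacing of about $(L/a)^{1/d}$. Well beyond this distance, $\psi_a$ is outweighed by a nearer state whose occupation is at least as large, whatever $T$ and $\varepsilon_f$ are. Only about $\sum_aL/a\approx L\ln L$ of the $L^2$ amplitudes are therefore needed, up to logarithms. Second, in a random potential each amplitude is a well-conditioned function of the potential, however small it is. Appendix A proves both statements.

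We use the parameters

$$\lambda=\ln(L/\delta),\quad t=(L/\delta)^8,\quad M=t^{12d},\quad\nu=M^{-5},\quad\theta=M^{-6},$$

$$w=2d+C_0\ln(C_0t),\qquad D=\lceil\xi\ln(t/\theta)\rceil,\qquad\ell=2D+1 .$$

The quantities $w$, $\ell$ and $\ln M$ are all $O(\lambda)$.

### 2.1. Step 1: levels from small cubes

For each node $z$, diagonalize $H_{B(z,D)}$ to accuracy $\theta$. Extend each normalized eigenvector $\varphi$, of energy $e$, by zero to $\Lambda$. Accept it if

$$\|(H-e)\varphi\|_2\le\nu,\qquad\varphi(z)^2\ge\frac1{2L},\qquad e\le\varepsilon_c-\nu.\tag{4}$$

Among accepted vectors whose energies agree to within $2\nu$, keep only one. Sorting gives energies $\tilde\varepsilon_1<\dots<\tilde\varepsilon_m$, each with a node $z$ and an amplitude $\varphi(z)$.

### 2.2. Step 2: tails from a falling threshold

For each $a\le m$, remove its node $z$ and put $\Omega=\Lambda\setminus\{z\}$. The tail is found from

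$$KU=h,\qquad K=H_\Omega-\tilde\varepsilon_a,$$

where $h$ equals 1 on the neighbors of $z$ and 0 elsewhere. We set $U(z)=1$. Let $S_y=B(y,D)\setminus\{z\}$, and let $J$ be the matrix whose column $y$ is column $y$ of $G_{S_y}(\tilde\varepsilon_a)$, extended by zero. A column is computed when first needed.

Start with $v_0=0$ and no *settled* nodes, and put $\tau_k=2^{-k}$. Round $k=0,1,\dots$ has four parts.

1. Call an unsettled node *active* if it is next to $z$, or in or next to the support of $v_k$. Compute $r_k^{\rm act}=h-Kv_k$ on the active nodes, and set it to zero elsewhere.
2. Form $v'=v_k+Jr_k^{\rm act}$.
3. Obtain $v_{k+1}$ from $v'$ by deleting all entries with $|v'(x)|<\tau_{k+1}$.
4. Declare every node with $|v_{k+1}(x)|\ge M^3\tau_{k+1}$ settled. Its value may still be corrected, but its residual is never used again.

Stop after $k_a$ rounds, where

$$k_a=\lceil(4dR_a+2)\log_2M\rceil,\qquad R_a=2\ell^2\left(\frac{16L\ln t}{a}\right)^{1/d}.\tag{5}$$

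Store $\tilde\psi_a=\varphi(z)v_{k_a}$ on $\Omega$ and $\tilde\psi_a(z)=\varphi(z)$. Steps 1 and 2 do not involve $T$ or $\varepsilon_f$.

### 2.3. Step 3: summation

For $\beta\ge\beta_*$, return

$$\tilde n(x)=\frac2{\Delta V}\sum_{a\le m}\tilde\psi_a(x)^2f(\tilde\varepsilon_a).\tag{6}$$

For $\beta<\beta_*$, return $2p_N(H)_{xx}/\Delta V$, where $p_N$ is the Chebyshev interpolant of $f$ of degree $N$ on $[-w,w]$. It is evaluated by the three-term recursion started at $x$. Both $\beta_*$ and $N$ are bounded by powers of $\lambda$ and are given in Appendix A.5. If Eq. (2) holds at all energies, take $\varepsilon_c=\infty$ and always use Eq. (6).

### 2.4. Example: a sample with few filled levels

Let $T=0$, and let $a$ levels be filled, with $(L/a)^{1/d}\gg\lambda$. Some node lies at a distance of order $(L/a)^{1/d}$ from all their centers. By Eq. (11) below, the density there is at most of order $a\exp[-c(L/a)^{1/d}]$, with $c>0$.

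For bounded $a$, a method with an absolute error bound must therefore use a tolerance $\exp(-cL^{1/d})$. Local diagonalization then needs cubes comparable to the sample, and a pole expansion needs of order $L^{1/d}$ digits. Even the iteration of Step 2, if continued on all nodes reached, would cost about $\sum_a(L/a)^{1+1/d}\sim L^{1+1/d}$ operations. Settling the nodes removes the extra factor $L^{1/d}$.

## 3. Calculation of $n(\mathbf r,T)$ for Boltzmann statistics

In a non-degenerate system, $f(\varepsilon)=e^{-\beta(\varepsilon-\varepsilon_f)}$. The effective potential $W$ is defined by $n=N_c\,e^{\beta(\varepsilon_f-W)}$, where $N_c$ is the effective density of states [1,2]. The same three steps apply, with the same stored amplitudes.

**Corollary.** *For Boltzmann statistics the Theorem holds for all $T>0$ and all $\varepsilon_f$. The resulting effective potential obeys*

$$|\tilde W(x,T)-W(x,T)|\le\delta\,(1+2k_BT)\quad\text{at every node and every temperature.}$$

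The proof in Appendix A covers both forms of $f$. Here $\varepsilon_f$ only sets a prefactor, so its restriction disappears. The bound on $W$ is the logarithm of Eq. (3).

## 4. Discussion

The method reaches any prescribed relative accuracy at a cost that exceeds that of a Fourier filter only by logarithmic factors. Compared with random wave functions, the factor $\delta^{-2}/T$ is replaced by a power of a logarithm. Compared with the two Fermi-statistics methods of Ref. [1], there is no lowest temperature and the error is proved.

At a fixed temperature, or at a fixed Fermi energy with a finite fraction of filled states, nearly linear cost is already expected from locality [6,11]. The advance is the uniform guarantee. It extends to the lowest level of the sample and to $T=0$, where the density spans of order $L^{1/d}$ decades.

There are limitations. A Fermi energy among extended states at low temperature is not covered. Neither are discrete distributions, such as an ideal binary alloy, because the proof uses a bounded probability density. The constants depend on the disorder strength in lattice units, and hence on the grid spacing for white noise. Finally, the parameters were chosen for a short proof and the exponent $7d+5$ is not optimized. We make no claim about running times at practical sizes.

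## Appendix A. Why the method works

Throughout, $L_0$ is large. Implied constants depend only on $d$, the distribution, $\varepsilon_c$ and $\varepsilon_*$. Note that $L,w\le t^{1/8}$. We use three standard results.

- **Wegner [20].** $H_S$ has a level in an interval $I$ with probability at most $\rho|S||I|$.
- **Minami [21].** It has two or more levels in $I$ with probability at most $(\pi\rho|S||I|)^2/2$.
- **Spectral averaging [22].** For any Borel set $I$, with all other energies fixed, the average over $V_z$ of $\sum_{\varepsilon_a\in I}\psi_a(z)^2$ is at most $\rho|I|$.

Except with probability $L/t$, all $|V_x|\le w-2d$, so that $\|H_S\|\le w$ for $S\subset\Lambda$. Cover $[-w,w]$ by $O(wt)$ overlapping intervals of length $2/t$ and apply Minami's bound. Except with probability $O(wL^3/t)$, the levels of $H$, and those of each $H_{B(z,D)}$, are then at least $1/t$ apart. We discard the exceptional samples.

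### A.1. Green functions and eigenfunctions

At a fixed energy, all the inverses below exist with probability one.

**Lemma 1.** *Fix $\varepsilon$, a finite set $S$ and $x,y,q\in S$, and write $G=G_S(\varepsilon)$. For every $t>0$,*

$$\Pr\big(|G(x,y)G(y,q)|>t|G(x,q)|\big)\le8\rho/t,\qquad\Pr\big(|G(x,y)|>t\big)\le10\rho/t.\tag{7}$$

*Both bounds hold with all energies other than $V_x,V_y$ fixed.*

*Proof.* Let $G'=G_{S\setminus y}$, extended by zero. Eliminating $y$ gives

$$G(y,y)=\frac1{V_y-\sigma},\qquad G(x,y)=\frac{\alpha_x}{V_y-\sigma},\qquad G(x,q)=G'(x,q)+\frac{\alpha_x\alpha_q}{V_y-\sigma}.\tag{8}$$

Here $\sigma=\varepsilon+\sum_{p,p'\sim y}G'(p,p')$, $\alpha_y=1$, and $\alpha_x=\sum_{p\sim y}G'(x,p)$ for $x\ne y$. None of these depends on $V_y$.

If $\alpha_x\alpha_q=0$, the first event in Eq. (7) is empty. Otherwise

$$\frac{G(x,y)G(y,q)}{G(x,q)}=\frac1{V_y-\sigma}-\frac1{V_y-\sigma'},\qquad\sigma'=\sigma-\frac{\alpha_x\alpha_q}{G'(x,q)},$$

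with the last fraction on the left-hand equation absent if $G'(x,q)=0$. The ratio can exceed $t$ in modulus only if $V_y$ is within $2/t$ of $\sigma$ or $\sigma'$. This proves the first bound.

If $|G(x,y)|>t$, then either $|G(x,x)|>t$ or $G(x,y)^2>t|G(x,x)|$. These events have probabilities at most $2\rho/t$ and $8\rho/t$. ∎

Call $z$ an *anchor* of level $a$ if $\psi_a(z)^2\ge1/(4L)$. Every level has one.

**Lemma 2.** *Except with probability $O(wL^6/t)$, the following holds for every level $a$ and every anchor $z$, with $u=\psi_a/\psi_a(z)$ and $g=G_{\Lambda\setminus z}(\varepsilon_a)$.*

1. *The inverse $g$ exists, $|g(x,y)|\le2t$, and $|g(x,y)u(y)|\le2t|u(x)|$.*
2. *$|u(y)|\le t^{12d-4}|u(x)|$ whenever $x\sim y$.*
3. *Each $G_{S_y}(\varepsilon_a)$ exists and has entries at most $t$ in modulus. If $\varepsilon_a\le\varepsilon_c$, then $|G_{S_y}(p,y;\varepsilon_a)|\le\theta$ for $|p-y|=D$.*

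*Proof.* First replace $\varepsilon_a$ by a fixed energy $|\varepsilon|\le w$, and define $u=gh$ on $\Lambda\setminus z$ and $u(z)=1$. The three statements then do not involve $V_z$. With $G=G_\Lambda(\varepsilon)$, Eq. (8) gives

$$u(x)=\frac{G(x,z)}{G(z,z)},\qquad g(x,y)=G(x,y)-\frac{G(x,z)G(z,y)}{G(z,z)}.$$

We exclude the events in Eq. (7) for all triples of nodes in $O(L)$ sets: $\Lambda$, the sets $S_y$, and the sets used below for statement 2. This costs probability $O(L^4/t)$.

For statement 1, we have $G(x,z)^2\le t|G(z,z)|$ for all $x$. Hence $|g|\le2t$ entrywise. Moreover,

$$g(x,y)u(y)=\frac{G(x,y)G(y,z)}{G(z,z)}-u(x)\frac{G(y,z)^2}{G(z,z)},$$

and each term is at most $t|u(x)|$ in modulus.

For statement 2, delete one at a time the other neighbors of $x$ and $y$, of which there are at most $4d-2$. When a node $q$ is deleted from a set $S$, Eq. (8) gives $1/|G_S(q,q)|\le2w+4d^2t$. Therefore

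$$|G_{S\setminus q}(x,y)|\le\Big(1+\frac t{|G_S(q,q)|}\Big)|G_S(x,y)|\le t^3|G_S(x,y)|.$$

At the end, $x$ and $y$ form an isolated pair. Its Green function $1/[(V_x-\varepsilon)(V_y-\varepsilon)-1]$ has modulus at least $1/t$. Thus $|G(x,y)|\ge t^{5-12d}$. Statement 2 now follows from $|G(x,y)G(y,z)|\le t|G(x,z)|$.

For the last part of statement 3, Eq. (2) and Markov's inequality bound the failure probability of each pair $(p,y)$ by $A\theta^{-s}e^{-D/\xi}\le A/t$.

It remains to pass to the eigenvalues. Let $I_z\subset[-w,w]$ be the set of energies at which one of the statements fails. It does not depend on $V_z$, and we have shown that $\langle|I_z|\rangle=O(wL^4/t)$. By spectral averaging, the probability that some $\varepsilon_a\in I_z$ has the anchor $z$ is at most $4L\rho\langle|I_z|\rangle$. Sum over $z$. At $\varepsilon=\varepsilon_a\notin I_z$, the Schrödinger equation on $\Lambda\setminus z$ gives $gh=\psi_a/\psi_a(z)$. ∎

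In particular, no eigenfunction vanishes at any node, and

$$|\psi_a(x)|\ge M^{-d|x-y|}\,|\psi_a(y)|\qquad\text{for all }a,x,y.\tag{9}$$

### A.2. Step 1

Let $\varepsilon_a\le\varepsilon_c$ and let $z$ be an anchor. If $|y-z|>D$, the Schrödinger equation on $S_y$ gives

$$\psi_a(y)=\sum_{(p,q)}G_{S_y}(y,p;\varepsilon_a)\,\psi_a(q),\tag{10}$$

where $(p,q)$ runs over the bonds leaving $S_y$. Iterating with statement 3 yields

$$|\psi_a(y)|\le(2dL\theta)^{\lfloor|y-z|/(D+1)\rfloor}.\tag{11}$$

So the part of $\psi_a$ outside $B(z,D)$ has norm at most $\kappa=2dL^{3/2}\theta$.

Take $z$ at the maximum of $|\psi_a|$. The restriction of $\psi_a$ to $B(z,D)$ solves the eigenvalue equation of that cube with a residual of norm at most $w\kappa$. The levels of the cube are $1/t$ apart. Hence it has an eigenpair with $|e-\varepsilon_a|\le2w\kappa$ and $\|\varphi-\psi_a\|_2=O(tw\kappa)$. The residual of this pair in $\Lambda$ is $O(tw^2\kappa)$, far below $\nu$. Thus every level $\varepsilon_a\le\varepsilon_c-2\nu$ passes the test (4).

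Conversely, an accepted pair lies within $\nu$ of exactly one level $\varepsilon_a\le\varepsilon_c$. The level spacing gives $\|\varphi-\psi_a\|_2\le4t\nu$ for a suitable sign of $\psi_a$, so $z$ is an anchor. Step 1 therefore finds exactly the $m$ lowest levels, all the others lie above $\varepsilon_c-2\nu$, and

$$|\tilde\varepsilon_a-\varepsilon_a|\le\nu,\qquad|\varphi(z)/\psi_a(z)-1|\le M^{-4}.\tag{12}$$

### A.3. Step 2

Let $\|\cdot\|$ be the maximum absolute row sum. We first check that

$$\|K\|\le M,\qquad\|K^{-1}-J\|\le M^{-2},\qquad|U(x)|\le M,\tag{13}$$

$$\sum_y|K^{-1}(x,y)|\,|U(y)|\le M|U(x)|,\qquad|U(y)|\le M|U(x)|\ \text{ for }x\sim y.\tag{14}$$

By statement 1 of Lemma 2, $g$ has norm at most $t^2$. The same bound holds in the operator norm induced by $\max_x|v(x)/u(x)|$. A Neumann series then bounds $K^{-1}$ by $2t^2$ in both norms. Since $U-u=(\tilde\varepsilon_a-\varepsilon_a)K^{-1}u$,

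$$|U(x)-u(x)|\le M^{-4}|u(x)|.\tag{15}$$

Together with statement 2 and $|u|\le2\sqrt L$, this gives Eq. (14) and the bound on $U$. The bound on $K$ is immediate.

Replacing $\varepsilon_a$ by $\tilde\varepsilon_a$ changes each entry of $g$ and of $G_{S_y}$ by at most $2t^4\nu$. At the energy $\varepsilon_a$, the resolvent identity gives

$$g(x,y)-G_{S_y}(x,y)=\sum_{(p,q)}g(x,q)\,G_{S_y}(p,y),$$

summed over the bonds from $S_y$ to $\Omega\setminus S_y$. This is at most $4dLt\theta$ in modulus, which completes Eq. (13).

**Lemma 3.** *For $1\le k\le k_a$,*

$$|U(x)-v_k(x)|\le\frac{11}M|U(x)|+2\tau_k,\tag{16}$$

*and each node is active in $O(\ln M)$ rounds. This remains true if $v'$ is computed with an error $|e_k(x)|\le M^{-8}(|U(x)|+\tau_k)$.*

*Proof.* The residual $r_k=h-Kv_k$ vanishes on unsettled nodes that are not active. So $r_k=r_k^{\rm act}+r_k^{\rm set}$, where the last term lives on the settled nodes. We show by induction that at the start of round $k$,

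$$\begin{aligned}&|r_k(y)|\le2M\tau_k\ \text{ and }\ |U(y)|\le4M^3\tau_k&&\text{if $y$ is unsettled},\\&|r_k(y)|\le10M^{-2}|U(y)|&&\text{if $y$ is settled}.\end{aligned}\tag{17}$$

This is clear for $k=0$. Assume it for $k$. We have

$$U-v'=K^{-1}r_k^{\rm set}+(K^{-1}-J)r_k^{\rm act}-e_k .$$

Equations (13) and (14) give $|U-v'|\le(11/M)|U|+\tau_{k+1}/4$ at each node. Deleting small entries yields Eq. (16) for $k+1$. Two consequences follow:

- $|U|\ge|v_{k+1}|/2$ wherever $v_{k+1}\ne0$;
- $|U|\le4M^3\tau_{k+1}$ at every node that is still unsettled.

For the residual,

$$r_{k+1}-r_k^{\rm set}=K\big[(K^{-1}-J)r_k^{\rm act}+(v'-v_{k+1})-e_k\big].$$

Since $K$ couples only neighbors, Eq. (14) gives

$$|r_{k+1}(y)-r_k^{\rm set}(y)|\le\tfrac32M\tau_{k+1}+M^{-6}|U(y)|.\tag{18}$$

If $y$ was unsettled in round $k$, Eqs. (17) and (18) give $|r_{k+1}(y)|\le2M\tau_{k+1}$.

If $y$ became settled at the threshold $\tau_j$, $j\le k+1$, then $|U(y)|\ge M^3\tau_j/2$ and $|r_j(y)|\le2M\tau_j$. Summing Eq. (18) over the later rounds, of which there are at most $k_a\le M$, gives

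$$|r_{k+1}(y)|\le4M\tau_j+M^{-5}|U(y)|\le10M^{-2}|U(y)|.$$

This closes the induction.

Finally, an active node $y$ is equal or adjacent to a node at which $|U|\ge\tau_k/2$. Hence $\tau_k/(2M)\le|U(y)|\le4M^3\tau_k$. This is possible for only $O(\ln M)$ values of $k$. ∎

The allowance $e_k$ shows that the small tails do not require long numbers. At and next to an active node, $|v_k|\le8M^4\tau_k$, and everywhere $|v_k|\le2|U|$. Floating-point arithmetic with $O(\lambda)$ significant digits therefore keeps the rounding error of $v'$ within the allowance.

Equations (12), (15) and (16) combine to

$$|\tilde\psi_a(x)-\psi_a(x)|\le\frac{12}M|\psi_a(x)|+2\tau_{k_a}.\tag{19}$$

### A.4. Why the tails may be cut off

Define the integrated local density of states and its value at a level:

$$Q(x,\varepsilon)=\sum_{\varepsilon_b\le\varepsilon}\psi_b(x)^2,\qquad Q_a(x)=Q(x,\varepsilon_a).$$

Fix $\varepsilon'\in(\varepsilon_{\min},\varepsilon_*)$. There is a fixed side length $\ell_*$ such that a cube of this size has a level below $\varepsilon'$ with probability $p_*>0$. Put $R_*=2\ell_*(3\ln L/p_*)^{1/d}$.

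**Lemma 4.** *Except with an additional probability $O(L^{-2})$, for all $x$ and all $\varepsilon_a\le\varepsilon_c$,*

$$Q_a(x)\ge M^{-8dR_a},\qquad Q(x,\varepsilon_*)\ge M^{-8dR_*}.$$

*Proof.* Suppose that a cube inside $B(x,R)$, $R\ge1$, has its lowest level at or below $\varepsilon-\nu$, where $|\varepsilon|\le w$. Let $\eta$ be the weight of its ground state on the levels of $H$ up to $\varepsilon$. Then $\varepsilon-\nu\ge-w\eta+\varepsilon(1-\eta)$, so $\eta\ge\nu/(2w)$. By the Cauchy–Schwarz inequality, $\eta$ is at most the sum of $Q(y,\varepsilon)$ over the cube. Some node of the cube therefore has $Q(y,\varepsilon)\ge M^{-6}$, and Eq. (9) gives

$$Q(x,\varepsilon)\ge M^{-6-2dR}\ge M^{-8dR}.\tag{20}$$

The set $B(x,R_*)$ contains at least $3\ln L/p_*$ disjoint cubes of side $\ell_*$. The probability that none has a level below $\varepsilon'$ is at most $L^{-3}$. Summing over $x$ and using Eq. (20) proves the second bound.

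If $R_a\ge L^{1/d}$, the first bound follows from Eq. (9) applied to $\psi_1$. Assume therefore that $R_a<L^{1/d}$. Then $\ell^d<L$ and $a>32\ell^{2d}\ln t$.

Let $P(\varepsilon)$ be the probability that a cube of side $\ell$ has a level at or below $\varepsilon$. Let $X(\varepsilon)$ be the number of such cubes in $\Lambda$, counting all positions. Choose $e_a$ with

$$P(e_a)=\frac a{16\ell^dL}.$$

Wegner's bound gives $P(e_a+2\nu)\le2P(e_a)$. The cubes split into $\ell^d$ families, each with at most $L/\ell^d$ disjoint members. A binomial variable $Y$ obeys $\Pr(Y\ge2\langle Y\rangle+\ln t)\le1/t$. Hence, except with probability $L/t$,

$$X(e_a+2\nu)\le4LP(e_a)+\ell^d\ln t<\frac a{2\ell^d}.$$

On the other hand, by Section A.2, each $\psi_b$ with $b\le a$ has at least half its weight in a cube of side $\ell$. Its restriction is a trial function there, with energy at most $\varepsilon_a+\nu$. All eigenfunctions together have weight $\ell^d$ in a cube, so one cube serves at most $2\ell^d$ of them. Thus $X(\varepsilon_a+\nu)\ge a/(2\ell^d)$. Comparing the two estimates gives $e_a<\varepsilon_a-\nu$.

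Finally, $B(x,R_a)$ contains at least $(R_a/2\ell)^d=\ln t/P(e_a)$ disjoint cubes of side $\ell$. Except with probability $1/t$, one of them has a level at or below $e_a$, and Eq. (20) applies. Summing over $x$ and $a$ costs probability $O(L^2/t)$. ∎

By Eq. (5) and Lemma 4, $\tau_{k_b}\le M^{-2}Q_b(x)^{1/2}$. Since $Q_b\le Q_a$ for $b\le a$, Eq. (19) gives

$$\Big[\sum_{b\le a}\big(\tilde\psi_b(x)-\psi_b(x)\big)^2\Big]^{1/2}\le\Big(\frac{12}M+\frac{2\sqrt L}{M^2}\Big)Q_a(x)^{1/2}.$$

Consequently, for all $a\le m$ and all $x$,

$$\Big|\sum_{b\le a}\tilde\psi_b(x)^2-Q_a(x)\Big|\le\frac\delta4\,Q_a(x).\tag{21}$$

### A.5. Step 3

Put

$$\gamma=\frac{\varepsilon_c-\varepsilon_*}2,\quad\beta_*=\frac1\gamma\ln\frac{8M^{8dR_*}}\delta,\quad\Theta=\beta_*w,\quad N=\Big\lceil2\Theta\Big(3\Theta+\ln\frac{8\Theta}\delta\Big)\Big\rceil .$$

We omit the common factor $2/\Delta V$.

*Low temperatures, $\beta\ge\beta_*$.* The weights $f(\tilde\varepsilon_a)$ are nonnegative and nonincreasing in $a$. Summation by parts writes Eq. (6) as a nonnegative combination of the partial sums in Eq. (21). Hence Eq. (6) is within a factor $1\pm\delta/4$ of $\sum_{a\le m}\psi_a(x)^2f(\tilde\varepsilon_a)$. Also,

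$$f(\varepsilon_a+\nu)\le f(\tilde\varepsilon_a)\le f(\varepsilon_a-\nu).$$

As $\nu\le\delta$, this proves the upper bound in Eq. (3).

For the lower bound, let $n_-=n(x,T,\varepsilon_f-\nu)$. Then $n_-\ge Q(x,\varepsilon_*)f(\varepsilon_*+\nu)$. The omitted levels lie above $\varepsilon_*+\gamma$. For either statistics, $f(\varepsilon+\gamma)\le2e^{-\beta\gamma}f(\varepsilon)$ when $\varepsilon\ge\varepsilon_f$. By Lemma 4, the omitted levels contribute to $n_-$ at most

$$2e^{-\beta\gamma}f(\varepsilon_*+\nu)\le2e^{-\beta\gamma}M^{8dR_*}n_-\le\frac\delta4\,n_-.$$

At $T=0$ they contribute nothing, and for $\varepsilon_c=\infty$ no level is omitted. This proves the lower bound.

*High temperatures, $\beta<\beta_*$.* Consider the Bernstein ellipse around $[-w,w]$ with parameter $\varrho=1+1/\Theta$. Inside it, $\operatorname{Re}\varepsilon\ge-2w$ and $|\beta\operatorname{Im}\varepsilon|\le1$. The exponential in $f$ thus has a positive real part, and

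$$|f(\varepsilon)|\le2f(\operatorname{Re}\varepsilon)\le2e^{3\Theta}f(w).$$

For an analytic function bounded by $F$ in this ellipse, the Chebyshev interpolation error is at most $4F\varrho^{-N}/(\varrho-1)$ [23, Theorem 8.2]. Our choice of $N$ makes this at most $\delta f(w)$. Since $f(H)_{xx}\ge f(w)$, the relative error is at most $\delta$.

All the discarded samples have total probability $O(wL^6/t+L^{-2})\le1/L$. None of the exclusions depends on $T$ or $\varepsilon_f$.

### A.6. Number of operations

Step 1 diagonalizes $L$ matrices of size at most $\ell^d$, at a cost $O(\lambda^{3d+2})$ each.

In Step 2, a round touches only nodes within distance $D+1$ of an active node. State $a$ therefore reaches $O((k_a\ell)^d)=O(\lambda^{4d+1}L/a)$ nodes. Each needs at most one column of $J$, costing $O(\ell^{3d})$. By Lemma 3, each is active in $O(\lambda)$ rounds, costing $O(\ell^d)$ per round. Summing $1/a$ gives $O(L\lambda^{7d+2})$ operations and $O(L\lambda^{4d+2})$ stored amplitudes.

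In Step 3, Eq. (6) costs a fixed number of operations per stored amplitude. Since $\beta_*=O(\lambda^{1+1/d})$, we have $N=O(\lambda^{4+2/d})$. The Chebyshev recursion costs $O(N^{d+1})=O(\lambda^{7d+5})$ per node. This completes the proof of the Theorem and the Corollary. ∎

## Appendix B. Choice of the threshold $\varepsilon_c$

Equation (2) is the fractional-moment form of Anderson localization [24–26]. We recall the standard arguments, with $s=1/2$, because we need the bound uniformly in $S$.

*Strong disorder.* For $x\ne y$,

$$G_S(x,y)=G_S(x,x)\sum_{q\sim x}G_{S\setminus x}(q,y).$$

The average of $|G_S(x,x)|^{1/2}$ over $V_x$ is at most $2\sqrt{2\rho}$. Iteration gives Eq. (2) at all energies if $\rho<1/(32d^2)$. In one dimension, Eq. (2) holds at all energies, with a suitable $s$, for every bounded and compactly supported density [27].

*Arbitrary disorder.* Let $B$ and $B^+$ be the cubes in $\mathbb Z^d$ of radii $r$ and $r+1$ about $x$. For $y\notin B^+$, two resolvent identities give

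$$G_S(x,y)=\sum_{(p,q)}\sum_{(p',q')}G_{S\cap B}(x,p)\,G_S(q,p')\,G_{S\setminus B^+}(q',y),$$

where $(p,q)$ and $(p',q')$ are the bonds of $S$ leaving $B$ and $B^+$. By Lemma 1, the average of $|G_S(q,p')|^{1/2}$ over $V_q$ and $V_{p'}$ is bounded. The outer factors are independent of these two energies and of each other. Iteration proves Eq. (2) once $r^{2d-2}\alpha$ is below a fixed constant, where

$$\alpha=\sup_{S,\ \varepsilon\le\varepsilon_c,\ |p-x|=r}\big\langle|G_{S\cap B}(x,p;\varepsilon)|^{1/2}\big\rangle .$$

Suppose that $H_B$ has no level below $\varepsilon_c+\Delta$, with $0<\Delta\le1$. Then neither has $H_{S\cap B}$, and the Combes–Thomas estimate bounds the Green function by $(2/\Delta)e^{-\Delta r/(12d)}$ [28]. On the complementary event, of probability $P_r$, we use Hölder's inequality and the bound $\langle|G|^{3/4}\rangle=O(1)$ from Lemma 1. Thus

$$\alpha\le(2/\Delta)^{1/2}e^{-\Delta r/(24d)}+O(P_r^{1/3}).$$

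If $V_x$ is unbounded below, take $\Delta=1$, then $r$ large, and then $\varepsilon_c$ low enough to make $P_r$ small. Otherwise take $\Delta=r^{-1/2}$ and $\varepsilon_c=\varepsilon_{\min}+\Delta$. The Lifshitz-tail estimate states that $P_r$ then decays faster than any power of $r$ [26,28]. In both cases, Eq. (2) holds with some $\varepsilon_c>\varepsilon_{\min}$.

## References

1. A. V. Nenashev, F. Gebhard, K. Meerholz, S. D. Baranovskii, *Computation of the spatial distribution of charge-carrier density in disordered media*, arXiv:2312.13022.
2. A. V. Nenashev et al., Phys. Rev. B **107**, 064207 (2023).
3. D. N. Arnold, G. David, D. Jerison, S. Mayboroda, M. Filoche, Phys. Rev. Lett. **116**, 056602 (2016).
4. L. Lin, M. Chen, C. Yang, L. He, J. Phys.: Condens. Matter **25**, 295501 (2013).
5. S. Etter, *Incomplete selected inversion for linear-scaling electronic structure calculations*, arXiv:2001.06211.
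6. S. Goedecker, Rev. Mod. Phys. **71**, 1085 (1999).
7. J. M. Tang, Y. Saad, Numer. Linear Algebra Appl. **19**, 485 (2012).
8. R. Baer, D. Neuhauser, E. Rabani, Phys. Rev. Lett. **111**, 106402 (2013).
9. Y. Cai, M. Lindsey, *Toward optimal-scaling DFT*, arXiv:2504.15816.
10. *Stochastic density functional theory through the lens of multilevel Monte Carlo method*, arXiv:2512.04860.
11. M. Aizenman, G. M. Graf, J. Phys. A **31**, 6783 (1998).
12. R. Altmann, D. Peterseim, *Localized computation of eigenstates of random Schrödinger operators*, arXiv:1903.09464.
13. *Divide-without-conquer: an eigensolver exploiting localization*, arXiv:2612.40010.
14. M. Ghadiri, H.-A. Nguyen, J. Yang, *Entrywise approximation for matrix inversion and linear systems*, arXiv:2504.19054.
15. A. Farfan, M. Ghadiri, J. Yang, *Entrywise approximate solutions for SDDM systems in almost-linear time*, arXiv:2511.16570.
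16. D. Cheung, F. Cucker, arXiv:0807.0956 and arXiv:1302.6004.
17. A. Cohen, W. Dahmen, R. DeVore, Math. Comp. **70**, 27 (2001).
18. J. Gärtner, W. König, S. Molchanov, Ann. Probab. **35**, 439 (2007).
19. E. Cohen, J. Comput. Syst. Sci. **55**, 441 (1997).
20. F. Wegner, Z. Phys. B **44**, 9 (1981).
21. N. Minami, Commun. Math. Phys. **177**, 709 (1996).
22. B. Simon, T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).
23. L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013).
24. M. Aizenman, S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
25. M. Aizenman, J. H. Schenker, R. M. Friedrich, D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).
26. G. Stolz, *An introduction to the mathematics of Anderson localization*, arXiv:1104.2317.
27. E. Hamza, R. Sims, G. Stolz, J. Math. Anal. Appl. **365**, 435 (2010).
28. W. Kirsch, *An invitation to random Schrödinger operators*, arXiv:0709.3707.
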